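\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The final-state problem for the short-range NLS]{Non-uniqueness for smooth and random final states of the short-range NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

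\begin{abstract}
We show that wave operators for the short-range NLS need not exist even on test functions. In dimensions $9$ and $10$, for an explicit power $p\in(\frac2d,\frac4d)$, we find $u_+\in C_c^\infty$ to which a continuum of solutions of the focusing equation scatter. In particular, Murphy's theorem on almost sure uniqueness for randomized final states does not extend to the whole short range. We also show, for all $d\geq3$, both signs and $\frac2d<p<p_2(d)$, that there are randomized final states for which, almost surely, no scattering solution obeys a scale-invariant space-time bound. The exponent $p_2(d)$ is within $O(d^{-2})$ of the one above which Nakanishi and Yamamoto proved such bounds.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=\mu F(u),\qquad F(u)=|u|^pu,\qquad \tfrac2d<p<\tfrac4d,
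\end{equation}
on $\R\times\R^d$, where $\mu=1$ (defocusing) or $\mu=-1$ (focusing). Every $L^2$ datum generates a unique global solution in $C_tL^2_x$ with locally finite Strichartz norms \cite{Tsutsumi}, and \emph{solution} always refers to this class. A solution \emph{scatters to} $u_+$ if $\|u(t)-e^{it\Delta}u_+\|_{L^2}\to0$ as $t\to\infty$. The \emph{short-range} condition $p>\frac2d$ is necessary for nonzero solutions to scatter \cite{Barab}.

\subsection*{The final-state problem} For $d\geq3$, Nakanishi \cite{Nakanishi} showed by compactness that every $u_+\in L^2$ is the final state of some solution. To define a wave operator one also needs uniqueness. This is known in weighted spaces when the weight is at least scaling-critical and compatible with the limited smoothness of $F$; see \cite{CW,Nakanishi,GSWY}. In high dimensions these two conditions conflict for $p$ near $\frac2d$, and the results do not apply even to $u_+\in C_c^\infty$. The earlier negative results of which we are aware concern the regularity of the wave operator in supercritical topologies \cite{Lee,GSWY}.

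Murphy \cite{Murphy} approached the uniqueness question by randomizing the final state.

\begin{definition}[Randomization]
Let $0\leq\psi\in C_c^\infty(\R^d)$ be such that the translates $\psi_k=\psi(\cdot-k)$, $k\in\Z^d$, sum to $1$. Let $g_k$ be independent, real, mean-zero and uniformly sub-Gaussian. We put $u_+^\omega=\sum_kg_k(\omega)\psi_ku_+$. In the \emph{Bernoulli case}, $g_k=\pm1$ with equal probability.
\end{definition}

For $p$ above the Strauss exponent and either sign, he proved that for every $u_+\in L^2$ there is almost surely a unique solution that scatters to $u_+^\omega$ and has a finite scale-invariant $L^q_tL^r_x$ norm. He posed the rest of the short range as an open problem. Nakanishi and Yamamoto \cite{NY} used time-weighted norms to reach
\[
p>p_1(d):=\tfrac{4-d+\sqrt{d^2+24d+16}}{4d}.
\]

\subsection*{Main results} One may ask for uniqueness among all solutions, or for existence and uniqueness in a critical class. We show that neither holds throughout the short range.

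\begin{theorem}[Non-uniqueness]\label{T1}
Let $d\in\{9,10\}$, $\mu=-1$, and let $p\in(\frac2d,\frac4d)$ be the positive root of
\begin{equation}\label{p}
(d+1)p^2+\tfrac{d-1}4p=1.
\end{equation}
There is a radial $u_*\in C_c^\infty(\R^d)$, which can be supported in any given ball about the origin, with the following property. For every $z\in\C$ with $|z|\geq1$, a continuum of distinct radial solutions of \eqref{nls} scatter to $u_+=zu_*$. Each of them satisfies $\|u(t)-e^{it\Delta}u_+\|_{L^2}\lesssim t^{1-dp/2}$ for large $t$.
\end{theorem}

\begin{corollary}\label{C}
For these $d,\mu,p$, there is $u_+\in L^2$ such that, in the Bernoulli case, a continuum of solutions scatter to $u_+^\omega$ with positive probability. For a suitable $\psi$, the probability is $1$ in the Bernoulli case and can be made arbitrarily close to $1$ for standard Gaussians.
\end{corollary}

\begin{proof}
Only finitely many $\psi_k$ meet the support of $u_*$, so $u_*^\omega=u_*$ with positive probability. Next take $\psi=\phi/\sum_k\phi(\cdot-k)$ as in \cite{Murphy}, with $\phi=1$ for $|x|\leq1.6$ and $\phi=0$ for $|x|\geq1.7$. If $u_*$ has small support and $u_+=\lambda(2d^2+1)u_*$, then $u_+^\omega=\lambda\big(\sum_{|k|^2\leq2}g_k\big)u_*$. The sum has $2d^2+1$ terms, an odd number. Take $\lambda=1$ in the Bernoulli case and $\lambda$ large in the Gaussian case.
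\end{proof}

The second theorem covers an interval of powers and both signs. It involves the averages over parabolic cylinders
\[
m_T(u)=\sup_{x_0,\xi_0\in\R^d}T^{\frac1p-1-\frac d2}\int_T^{2T}\!\!\int_{|x-x_0-t\xi_0|\leq\sqrt T}|u(t,x)|\,dx\,dt,
\]
whose supremum over $T$ is invariant under the scaling of \eqref{nls}.

\begin{theorem}[No critical bounds]\label{T2}
Let $d\geq3$, $\mu=\pm1$ and
\[
\tfrac2d<p<p_2(d):=\tfrac{3-d+\sqrt{d^2+26d+9}}{4d}.
\]
In the Bernoulli case there is $u_+\in L^1\cap L^2$ such that, almost surely, every solution $u$ that scatters to $u_+^\omega$ satisfies
\[
\limsup_{T\to\infty}m_T(u)=\limsup_{T\to\infty}m_T(u-e^{it\Delta}u_+^\omega)=\infty.
\]
\end{theorem}

\begin{remark}
By H\"older's inequality, $m_T(u)\lesssim\|t^\kappa u\|_{L^q_tL^r_x([T,2T]\times\R^d)}$ for $q,r,T\geq1$ and $\kappa\geq\frac1p-\frac1q-\frac d{2r}$. Thus Theorem~\ref{T2} excludes every such class, including those of \cite{Murphy,NY}. By \cite{NY} its conclusion is false for $p>p_1(d)$. The gap $p_1-p_2$ is $O(d^{-2})$, while the short range has length $\frac2d$.
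\end{remark}

Both theorems come from the singularity of $F$ at $0$. In Theorem~\ref{T1}, $\widehat{u_+}$ vanishes on two spheres. The nonlinearity is not smooth along the corresponding light cones, and this produces two standing waves that decay much more slowly than a free wave. Under \eqref{p}, their averaged effect on slowly varying perturbations is a self-similar linear equation, which we show is unstable. Theorem~\ref{T2} rests on the fact that $F$, applied to a \emph{bounded} number of plane waves, can generate a focusing spherical wave with almost no loss. A bounded number of random signs cannot prevent this.

We draw on several earlier ideas. Simple zeros are known to limit the regularity of solutions \cite{CDW}, and they are excluded in the scattering theory of \cite{CN}. Passing from a self-similar instability to non-uniqueness is the strategy of Jia and \v Sver\'ak \cite{JS}; see also \cite{ABC,GHLL}. Trading space regularity for time regularity goes back to Kato \cite{Kato}. Our use of digit expansions is modelled on bracket polynomials over Bohr sets \cite{GT}.

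\subsection*{Outline of the paper} Section~\ref{S2} contains notation and linear estimates. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S3} and~\ref{S4}, which are independent. Section~\ref{S5} lists what remains open.

\section{Notation and useful lemmas}\label{S2}

We put $\theta=\frac{dp}2-1\in(0,1)$. The letter $\delta$ denotes a positive constant that may decrease from line to line. In exponents such as $C\eps$, the constant $C$ depends only on $d$. We fix a smooth radial $\varphi$ with $0\le\varphi\le1$, $\varphi=1$ on $|x|\leq1$ and $\varphi=0$ on $|x|\geq2$. The real derivative of $F$ is
\[
F'(z)h=(1+\tfrac p2)|z|^ph+\tfrac p2|z|^{p-2}z^2\bar h.
\]
It is symmetric, and $|F'(z)-F'(z')|\lesssim|z-z'|^p$ when $p\leq1$.

\subsection{The pseudoconformal transformation} The substitution $u(t,x)=t^{-d/2}e^{i|x|^2/4t}\,\bar v(1/t,x/t)$ turns the final-state problem into
\begin{equation}\label{pc}
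(i\partial_s+\Delta)v=\mu s^{\theta-1}F(v),\qquad v(0)=\mathbf f,\qquad \widehat{\mathbf f}(k)=c_d\,\overline{u_+(2k)}.
\end{equation}
It preserves $L^2$ norms and maps $e^{it\Delta}u_+$ to $e^{is\Delta}\mathbf f$.

\subsection{Radial functions} In the rest of this section and in Section~\ref{S3}, we identify a radial function $u$ with $r^{(d-1)/2}u\in L^2(0,\infty)$. Then $-\Delta$ becomes $H_0=-\partial_r^2+\frac{(d-1)(d-3)}{4r^2}$, and $F(u)$ becomes
\[
\NN(u)=r^{-\alpha}F(u),\qquad\alpha=\tfrac{(d-1)p}2.
\]
We assume here that $\frac34<\alpha<1$. The unitary involution $\HH g(k)=\int_0^\infty\mathcal J(kr)g(r)\,dr$ turns $H_0$ into multiplication by $k^2$, where
\begin{equation}\label{bessel}
\mathcal J(x)=\sqrt xJ_{\frac d2-1}(x)=\sqrt{\tfrac2\pi}\cos(x-\vartheta_d)+O(\min\{1,x^{-1}\}),\qquad\vartheta_d=\tfrac{(d-1)\pi}4.
\end{equation}
Let $P_{\leq N}=\varphi(\sqrt{H_0}/N)$ and $P_{>N}=1-P_{\leq N}$. Since $\mathcal J$ is bounded, Cauchy--Schwarz and Plancherel's theorem in $t$ give
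\begin{equation}\label{smooth}
\|P_{\leq N}g\|_{L^\infty}\lesssim N^{\frac12}\|g\|_{L^2},\qquad
\|e^{-itH_0}P_{>N}g\|_{L^\infty_rL^2_t}\lesssim N^{-\frac12}\|g\|_{L^2}.
\end{equation}

On a time interval $I$ with $|I|\leq1$, set
\[
X=L^\infty_tL^2_r\cap L^4_tL^\infty_r,\quad X'=L^1_tL^2_r+L^{4/3}_tL^1_r,\quad\PP=L^3_tL^1_r+L^3_tL^\infty_r.
\]
Then $L^{4/3}_{t,r}\subset X'$, $L^3_tL^q_r\subset\PP$ for all $q\geq1$, and
\begin{equation}\label{holder}
\|V\psi\|_{X'}\lesssim|I|^{1/6}\|V\|_\PP\|\psi\|_X.
\end{equation}
One has $\|e^{-itH_0}\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$ (see the weighted Strichartz lemma in \cite[Section 2]{KVZ}), and hence the one-dimensional Strichartz estimate
\begin{equation}\label{str}
\|\psi\|_X\lesssim\|\psi(t_0)\|_{L^2}+\|(i\partial_t-H_0)\psi\|_{X'}.
\end{equation}
The same lemma allows forcing terms in $L^{2(d+2)/(d+4)}_{t,x}(I\times\R^d)$. It follows that radial solutions of \eqref{nls} belong to $X$ on compact intervals.

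\subsection{The linear equation with a potential} A \emph{potential} is a measurable field $V(t,r)$ of symmetric $\R$-linear maps on $\C$. We consider
\begin{equation}\label{lin}
(i\partial_t-H_0)\psi=-V\psi.
\end{equation}
If also $(i\partial_t-H_0)e=-V'e-R$ with $e\in X$, $V'\in\PP$ and $R\in X'$, then
\begin{equation}\label{dual}
\tfrac d{dt}\Im\langle e,\psi\rangle=\Re\langle(V'-V)e+R,\psi\rangle.
\end{equation}

\begin{lemma}\label{L:lin}
Consider potentials in a bounded subset of $\PP$, and solutions of \eqref{lin} with $\|\psi(t_0)\|_{L^2}\leq1$.
\begin{enumerate}
\item[(i)] The solutions are bounded in $X$. The propagator depends in a Lipschitz way on $V\in\PP$, in operator norm.
\item[(ii)] For $\rho\geq1$ the solutions are precompact in $L^2(I\times(0,\rho))$, and for $0<h<1$,
\[
\|\psi(t,r+h)-\psi(t,r)\|_{L^2(I\times(0,\rho))}\lesssim\rho^{1/2}h^{1/3}.
\]
\item[(iii)] If $|V_n|\lesssim r^{-\alpha}$ and $V_n\rightharpoonup V$ weakly, the propagators converge in operator norm. The propagator of $V$ differs from the free one by a compact operator.
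\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{holder} and \eqref{str} on short subintervals, together with \eqref{dual}.

By \eqref{smooth} and the Christ--Kiselev lemma \cite{CK}, which applies because $\frac43<2$, we have $\|P_{>N}\psi\|_{L^2(I\times(0,\rho))}\lesssim(\rho/N)^{1/2}$. The function $P_{\leq N}\psi$ is $O(N)$ in $L^\infty_tH^1_r$, and its time derivative is bounded in $L^1_tL^2_r$ for fixed $N$. This gives precompactness. Taking $N=h^{-2/3}$ gives the estimate in (ii).

For (iii) we use \eqref{dual}. The part of $r^{-\alpha}$ outside $[\rho^{-1},\rho]$ tends to $0$ in $\PP$ as $\rho\to\infty$. On $I\times[\rho^{-1},\rho]$, products of two solutions form a precompact subset of $L^1$ by (ii), so weak convergence is uniform on them. Likewise, if $e_n$ solves \eqref{lin} and $e_n(t_0)\rightharpoonup0$, then $e_n\to0$ in $L^2_{\rm loc}$. Hence $\int\langle Ve_n,\psi\rangle\,dt\to0$ uniformly over bounded free solutions $\psi$, which is the asserted compactness.
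\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

Let $d,p$ be as in Theorem~\ref{T1}, and put
\[
b=(d+1)p=2+p+2\theta,\qquad\sigma=\tfrac b2-\tfrac14.
\]
Equation \eqref{p} says that $bp+\frac\alpha2=1$. Numerically, $(p,\theta,\alpha,\sigma)$ is about $(0.232,0.042,0.927,0.908)$ for $d=9$ and $(0.216,0.081,0.973,0.939)$ for $d=10$. In both cases
\begin{equation}\label{num}
p<\tfrac12,\quad0<\theta<\tfrac14,\quad\tfrac34<\alpha<1,\quad\tfrac12<\sigma<1,\quad p(b-1)>\tfrac14.
\end{equation}
The equation $(i\partial_t-H_0)u=-\NN(u)$ is invariant under
\[
u\mapsto u_T(t,r):=T^bu(Tt,\sqrt Tr),\qquad\|u_T(t)\|_{L^2}=T^{b-\frac14}\|u(Tt)\|_{L^2}.
\]
Fix $\beta>0$ with $\alpha+2\beta<1$, then a sufficiently small $\eps>0$, and then an integer $m\geq2/\eps$.

\subsection*{The final state and its standing waves} Let $\mathbf h\neq0$ be real and radial, with $\widehat{\mathbf h}\in C_c^\infty$ supported in a small ball about $0$. Put $\mathbf g=\mathbf h^2*e^{-\langle\cdot\rangle}$. Then $\mathbf g$ is a positive Schwartz function, $\widehat{\mathbf g}$ has small support, and $|\partial^\gamma\mathbf g|\lesssim_\gamma\mathbf g$. For $\Lambda>0$ let
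\[
\mathbf f(y)=\Lambda|y|^{2m}(|y|^2-4)(|y|^2-8)\,\mathbf g(y).
\]
By \eqref{pc}, this corresponds to a radial final state $u_+\in C_c^\infty$ with small support. The function $\mathbf f$ has simple zeros on the spheres of radii $r_1=2$ and $r_2=2\sqrt2$. Implicit constants may depend on $\Lambda$.

We first solve the equation with the nonlinearity removed near the origin. Let $\chi=1-\varphi(r/t^{1-\eps})$.

\begin{proposition}\label{P:U}
There is $U\in C([T_0,\infty);L^2)$ such that
\[
(i\partial_t-H_0)U=-\chi\NN(U),\qquad\|U(t)-e^{-itH_0}u_+\|_{L^2}\lesssim t^{-\theta},
\]
and $r^{-\alpha}|U|^p\lesssim t^{-1-\theta}$ for $r\geq t^{1-\eps}$. Moreover, there are nonzero constants $A_1,A_2$, proportional to $\Lambda^{1+p}$, with the following property. If
\[
W=t^{-b}\Theta,\qquad\Theta(t,r)=A_1e^{-it}\cos(r-\vartheta_d)+A_2e^{-2it}\cos(\sqrt2r-\vartheta_d),
\]
and $Z=(U-W)1_{r\leq2t^{1-\eps}}$, then for all $\rho>0$ and large $T$,
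\begin{equation}\label{Z}
\int_1^2\!\!\int_0^\rho|Z_T|^2\,dr\,dt\lesssim T^{-\delta}(\rho+\rho^{1-2\beta}).
\end{equation}
\end{proposition}

\begin{proof}
We use the variables $s=1/t$, $y=r/t$, in which $U(t,r)=t^{-1/2}e^{ir^2/4t}\bar v(s,y)$ and $\chi=1-\varphi(y/s^\eps)$. With $f=y^{(d-1)/2}\mathbf f$, we must solve
\begin{equation}\label{v}
(i\partial_s-H_0)v=-s^{\theta-1}\chi\NN(v),\qquad v(0)=f.
\end{equation}

\emph{Step 1: an explicit approximation.} Put $f_\ell=|\mathbf f|^{\ell p}f$ and $c_\ell=(i/\theta)^\ell/\ell!$. The function
\[
v_0=f\exp(is^\theta|\mathbf f|^p/\theta)=\sum_{\ell\geq0}c_\ell s^{\ell\theta}f_\ell
\]
solves $i\partial_sv_0=-s^{\theta-1}\NN(v_0)$. Let $v_1$ solve $(i\partial_s-H_0)v_1=-s^{\theta-1}\NN(v_0)$ with $v_1(0)=f$. Then
\begin{equation}\label{v1}
\HH v_1=e^{-isk^2}\Big[\HH f+\sum_{\ell\geq1}c_\ell I_\ell\,\HH f_\ell\Big],\qquad I_\ell=\ell\theta\int_0^se^{is'k^2}(s')^{\ell\theta-1}ds'.
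\end{equation}
Splitting the integral at $s'=k^{-2}$ and integrating by parts gives, for $s\leq1$,
\begin{equation}\label{I}
|I_\ell|\lesssim\ell\langle k\rangle^{-2\theta\min\{\ell,2\}},\qquad I_1=\Gamma(1+\theta)e^{i\pi\theta/2}k^{-2\theta}+O(s^{\theta-1}k^{-2}).
\end{equation}

Near $r_a$, the function $f_\ell$ is $|y-r_a|^{\ell p}(y-r_a)$ times a smooth function that does not vanish at $r_a$. Away from $r_1,r_2$, the function $H_0^2f_\ell$ is integrable, with norm at most $C^\ell$. The Fourier transform of $|x|^px$ is a nonzero multiple of $|k|^{-2-p}\operatorname{sgn}k$. The Bessel asymptotics therefore give
\begin{equation}\label{Hf}
|\HH f_\ell|\leq C^\ell\langle k\rangle^{-2-p},\qquad\HH f_1=k^{-2-p}\sum_{a=1,2}B_a\sin(r_ak-\vartheta_d)+O(k^{-3}),
\end{equation}
where $B_a\neq0$ is proportional to $\Lambda^{1+p}$. Also, $\HH f$ has compact support.

Let $e_1=v_1-v_0$. In $\HH e_1$, the coefficient of $c_\ell\HH f_\ell$ is $e^{-isk^2}I_\ell-s^{\ell\theta}$, whose $s$-derivative is $-ik^2e^{-isk^2}I_\ell$. Its increment over a time $h$ is therefore $O(\ell\min\{h\langle k\rangle^{2-2\theta},\langle k\rangle^{-2\theta}+h^\theta\})$. Split the $k$-integral at $h^{-1/2}$ and use $\sigma=\theta+\frac p2+\frac34<1$. We obtain
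\[
\|e_1(s+h)-e_1(s)\|_{L^2}\lesssim h^\sigma.
\]

\emph{Step 2: existence and frequency bounds.} Let $\tilde\NN$ be the nonlinearity obtained by replacing $|z|^pz$ on $\R^d$ by $\min\{|z|,A\}^pz$, where $A=1+\|\mathbf f\|_{L^\infty}$. It is Lipschitz and commutes with phase rotations. We solve \eqref{v}, with $\tilde\NN$ in place of $\NN$, in the form $v=v_0+e$, $e=e_1+e_2$. The equation is
\[
e_2(s)=i\int_0^se^{-i(s-s')H_0}(s')^{\theta-1}K(s')\,ds',
\]
where
\[
K=\chi\big[\tilde\NN(v_0+e)-\tilde\NN(v_0)\big]-(1-\chi)\NN(v_0).
\]

Let $[\,\cdot\,]$ denote the $C^\sigma([0,\tau_0];L^2)$ seminorm, and suppose $e(0)=0$. For $h\leq s$ we have $v_0(s+h)=e^{i\gamma}v_0(s)$ with $|\gamma|\lesssim h/s$, and $|\partial_s\chi|\lesssim1/s$. The last term of $K$ is $O(s^4)$ in $L^2$ and Lipschitz in $s$, by the choice of $m$. Hence
\[
\|K(s+h)-K(s)\|_{L^2}\lesssim\|e(s+h)-e(s)\|_{L^2}+\tfrac hs\|e(s)\|_{L^2}+h.
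\]
Together with $\|K(s)\|_{L^2}\lesssim(1+[e])s^\sigma$, this gives $[K]\lesssim1+[e]$. Consequently $G_\tau=s^{\theta-1}K1_{[0,\tau]}$ satisfies, for all $h>0$ and $\tau\leq\tau_0$,
\begin{equation}\label{G}
\int_\R\|G_\tau(s+h)-G_\tau(s)\|_{L^2}\,ds\lesssim\tau^\theta h^\sigma(1+[e]).
\end{equation}
It follows that, for small $\tau_0$, the integral map preserves the set $\{e_2(0)=0,\ [e_2]\leq1\}$. It is a contraction there for the $L^\infty_sL^2$ metric. This yields $v$, and $\|v(s)-e^{-isH_0}f\|_{L^2}\lesssim s^\theta$.

Convolve $G_\tau$ in time with a Schwartz approximate identity at scale $N^{-2}$ whose Fourier transform is supported in $(-N^2,N^2)$. The convolution contributes nothing to $P_{>N}\int_\R e^{isH_0}G_\tau(s)\,ds$, and the remainder is controlled by \eqref{G}. Using also \eqref{v1}--\eqref{Hf}, we find, for all $N\geq1$,
\begin{equation}\label{freq}
\|P_{>N}e_2(s)\|_{L^2}\lesssim s^\theta N^{-2\sigma},\qquad\|P_{>N}v(s)\|_{L^2}\lesssim N^{-2\sigma}.
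\end{equation}
In particular $v$ is bounded in $H^1$, so $\|v(s)-f\|_{L^\infty}\lesssim s^{\theta/2}$. For small $\eps$ and $s$, it follows that $y^{-(d-1)/2}|v|\leq A$ on $y\geq s^\eps$. Thus $\chi\tilde\NN(v)=\chi\NN(v)$, and all the claims except \eqref{Z} hold.

\emph{Step 3: low frequencies near the origin.} Fix a small $\tau=1/T$ and put $N=\tau^{2\eps-1}$. Since $N\tau=\tau^{2\eps}$, non-stationary phase on $\R^d$ gives, for $|s|\leq\tau$ and each fixed $\ell$,
\begin{equation}\label{speed}
\|1_{y\leq\ell\tau^\eps}e^{-isH_0}P_{\leq N}1_{y\geq(\ell+1)\tau^\eps}\|_{L^2\to L^2\cap L^\infty}=O(\tau^\infty).
\end{equation}
Let $a_\ell=\sup_{s\leq\tau}\|v(s)\|_{L^2(0,\ell\tau^\eps)}$. Duhamel's formula for $P_{\leq N}v$, with \eqref{freq} and \eqref{speed}, gives $a_\ell\lesssim N^{-2\sigma}+\tau^4+\tau^\theta a_{\ell+1}$. Finitely many iterations give $a_\ell\lesssim N^{-2\sigma}$. By \eqref{smooth}, \eqref{freq} and \eqref{speed}, we then have $|v|\lesssim N^{\frac12-2\sigma}=N^{1-b}$ for $s\leq\tau$ and $y\leq5\tau^\eps$. The last inequality in \eqref{num} now implies
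\begin{equation}\label{near}
\int_0^\tau s^{\theta-1}\|\chi\NN(v)\|_{L^2(0,5\tau^\eps)}ds\lesssim N^{-2\sigma-p(b-1)}\int_0^\tau s^{\theta-1-\alpha\eps}ds\lesssim\tau^{2\sigma+\frac14+\delta}.
\end{equation}

Define
\[
\|g\|_y=\Big(\frac1\tau\int_{\tau/2}^\tau|g(s,y)|^2ds\Big)^{1/2}\leq\tau^{-1/4}\|g\|_{L^4_sL^\infty}.
\]
In Duhamel's formula for $P_{\leq N}v$, apply \eqref{str} to the parts of the datum and forcing in $y\leq5\tau^\eps$, and \eqref{speed} to the rest. This gives
\begin{equation}\label{low}
\|P_{\leq N}v\|_y\lesssim\tau^{2\sigma+\delta}\qquad(y\leq2\tau^\eps).
\end{equation}

\emph{Step 4: high frequencies near the origin.} Define the free wave $w$ by
\[
\HH w=c_1\Gamma(1+\theta)e^{i\pi\theta/2}e^{-isk^2}(1-\varphi(k/N))\,k^{-b}\sum_aB_a\sin(r_ak-\vartheta_d),
\]
and put $z=P_{>N}v-w$. By \eqref{v1}--\eqref{Hf} and the first bound in \eqref{freq},
\[
\|z(s)\|_{L^2}+N^{-1}\|z(s)\|_{H^1}\lesssim\tau^\theta N^{-2\sigma}\qquad(\tau/2\leq s\leq\tau).
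\]
Let $\zeta=\varphi(y/2\tau^\eps)$. Then
\[
(i\partial_s-H_0)(\zeta z)=2\zeta'\partial_yz+\zeta''z-s^{\theta-1}\zeta P_{>N}(\chi\NN(v)).
\]
The last term is $O(\tau^{2\sigma+1/4+\delta})$ in $L^1_sL^2$, by \eqref{speed} and \eqref{near}. We treat it with \eqref{str}. The function $z$ has spectrum in $k\geq N$, and $\zeta$ varies on the scale $\tau^\eps$. So the projections $P_{\leq N/4}$ of $\zeta z$ and of $2\zeta'\partial_yz+\zeta''z$ are $O(\tau^\infty)$. We treat their remaining parts with \eqref{smooth} and Minkowski's inequality. For $y\leq2\tau^\eps$ this gives
\begin{equation}\label{high}
\|z\|_y\lesssim(\tau N)^{-\frac12}\big(\|z\|_{L^\infty_sL^2}+\tau^{1-\eps}\|z\|_{L^\infty_sH^1}\big)+\tau^{2\sigma+\delta}\lesssim\tau^{2\sigma+\delta}.
\end{equation}

\emph{Step 5: the form of $w$.} In $w=\int\mathcal J(ky)\HH w\,dk$, replace $\mathcal J$ by the cosine in \eqref{bessel}. By Plancherel's theorem in $s$, the error in $\|\cdot\|_y$ is
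\[
O\big(\tau^{-1/2}N^{-b}(Ny)^{-\beta}\big)=O\big(\tau^{2\sigma-C\eps}(\tau/y)^\beta\big).
\]
The remaining integrals have phases $-sk^2\pm r_ak\pm yk$. Those with $+r_a$ have one nondegenerate critical point, $k=(r_a\pm y)/2s\gg N$, and the others have none. For $y\leq2\tau^\eps$ and $s\in[\tau/2,\tau]$, stationary phase shows that they sum to
\[
s^{b-\frac12}\sum_a\bar A_a\,e^{i(r_a^2+y^2)/4s}\cos\big(\tfrac{r_ay}{2s}-\vartheta_d\big)+O(\tau^{2\sigma+\eps}),
\]
where $\bar A_a$ is a fixed nonzero multiple of $B_a$. The main term is exactly the pseudoconformal image of $W$. Now combine this with \eqref{low} and \eqref{high}, and integrate the squared errors over $y\leq\min\{\sqrt\tau\rho,2\tau^\eps\}$. Since $\eps\ll\beta$, rescaling gives \eqref{Z}.
\end{proof}

\subsection*{The averaged equation} The frequencies in $\Theta$ were chosen so that $F(\Theta)$ averages to zero, while the anti-linear part of $F'(\Theta)$ does not.

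\begin{lemma}\label{L:avg}
As $T\to\infty$, the potential $F'(\Theta(Tt,\sqrt Tr))$ converges weak-$*$ in $L^\infty$ to $h\mapsto\kappa(h+c\bar h)$. Here $\kappa>0$ is proportional to $\Lambda^{p(1+p)}$, and $c\neq0$ is independent of $\Lambda$. Moreover, there is an increasing sequence of integers $n$, with bounded consecutive ratios, such that
\begin{equation}\label{anti}
\Theta(t,r+\pi n)=-\Theta(t,r)+O(1/n).
\end{equation}
\end{lemma}

\begin{proof}
$F'(\Theta)$ is a continuous periodic function of $(t,r,\sqrt2r)$. By trigonometric approximation, the weak limit is its mean over the $3$-torus. It remains to show that $|\Theta|^{p-2}\Theta^2$ has nonzero mean.

Write $\Theta=a_1e^{-it}+a_2e^{-2it}$. Shifting $t$ shows that the mean in $t$ is $e^{i(4\arg a_1-2\arg a_2)}$ times the mean with $|a_1|,|a_2|$ in place of $a_1,a_2$. This phase factor depends only on $A_1,A_2$. So it suffices to prove positivity for $a_1,a_2>0$. If $x=a_2/a_1<1$, the binomial series and Euler's transformation show that the mean is
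\[
a_1^p\sum_{\ell\geq0}\tbinom{1+p/2}{\ell}\tbinom{p/2-1}{\ell+2}x^{2\ell+2}=a_1^p\tbinom{p/2-1}2x^2(1-x^2)^{1+p}\,{}_2F_1\big(4+\tfrac p2,\tfrac p2;3;x^2\big)>0.
\]
If $x=a_1/a_2<1$, the mean is $a_2^p\sum_\ell\binom{1+p/2}{\ell+4}\binom{p/2-1}\ell x^{2\ell+4}$, and every term is positive.

For \eqref{anti}, take the solutions of Pell's equation $l^2-2n^2=-1$. Both $l$ and $n$ are odd, and $|l-\sqrt2n|\leq1/n$.
\end{proof}

After multiplying $u_+$ by a constant phase we may assume $c>0$. For $q\in(1,2)$, let $S$ be the propagator from time $q$ back to time $1$ of
\begin{equation}\label{avg}
(i\partial_t-H_0)\psi=-\kappa t^{-bp}r^{-\alpha}(\psi+c\bar\psi).
\end{equation}
Let $\DD g=q^{-1/4}g(\cdot/\sqrt q)$, which is unitary, and set
\[
\MM=q^{\frac14-b}S\DD.
\]
Spectra refer to the complexification of $L^2$ as a real Hilbert space. By Lemma~\ref{L:lin}(iii), $S\DD$ is a compact perturbation of a unitary operator. So the spectrum of $\MM$ in $|z|>q^{1/4-b}$ consists of isolated eigenvalues of finite multiplicity. Note that $q^{1/4-b}<1$.

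\begin{proposition}[Instability]\label{P:inst}
For every sufficiently large $\Lambda$, there is $q\in(1,2)$ such that $\MM$ has an eigenvalue of modulus greater than $1$.
\end{proposition}

\begin{proof}
We begin with the autonomous equation
\begin{equation}\label{frozen}
i\partial_s\psi=H\psi-cV\bar\psi,\qquad V=r^{-\alpha},\quad H=H_0-V.
\end{equation}
For real $\psi_1,\psi_2$, the function $e^{\gamma s}(\psi_1+i\psi_2)$ is a solution exactly when
\[
D_\gamma\Psi=cV\Psi,\qquad\Psi=\begin{pmatrix}\psi_1\\\psi_2\end{pmatrix},\quad D_\gamma=\begin{pmatrix}H&\gamma\\\gamma&-H\end{pmatrix}.
\]
The operator $D_\gamma$ is self-adjoint with $D_\gamma^2=H^2+\gamma^2$, and $V$ is form-compact relative to $H_0$. Hence the Birman--Schwinger operator $B_\gamma=cV^{1/2}D_\gamma^{-1}V^{1/2}$ is compact, self-adjoint and norm-continuous in $\gamma>0$. It tends to $0$ as $\gamma\to\infty$.

Take $0\neq\eta\in C_c^\infty(1,2)$ real and $\rho$ large, and put
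\[
\phi=\eta(r/\rho)\cos\Big(\frac{r^{1-\alpha/2}}{1-\alpha/2}\Big),\qquad\gamma=\rho^{-1-\alpha/2}.
\]
Then $\|H\phi\|_{L^2}\lesssim\gamma\|\phi\|_{L^2}$. For $\xi=V^{-1/2}(\phi,\phi)$, Jensen's inequality gives
\[
\langle B_\gamma\xi,\xi\rangle=2c\gamma\langle(H^2+\gamma^2)^{-1}\phi,\phi\rangle\gtrsim\gamma^{-1}\|\phi\|_{L^2}^2\gtrsim\rho^{1-\alpha/2}\|\xi\|_{L^2}^2.
\]
The top eigenvalue of $B_\gamma$ thus exceeds $1$ for some $\gamma$, and by continuity it equals $1$ for some $\gamma>0$. This gives a nonzero $\Psi\in H^1$ as above. By time reversal, $e^{-\gamma s}(\psi_1-i\psi_2)$ also solves \eqref{frozen}. So the propagator $\mathcal T$ of \eqref{frozen} from time $1$ back to time $0$ has the eigenvalue $e^\gamma>1$.

Now define $K$ by $K^{1-\alpha/2}=\kappa$, and take $q=1+1/K$. Substitute $t=1+s/K$ and dilate $r$ by $\sqrt K$. Then \eqref{avg} becomes \eqref{frozen} on $0\le s\le1$, with the potential multiplied by $(1+s/K)^{-bp}$. Thus $S\DD$ is unitarily equivalent to $\mathcal T_K\DD$, where $\mathcal T_K\to\mathcal T$ in norm as $K\to\infty$.

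Write $\mathcal T_K\DD=e^{iH_0}\DD+\mathcal K_K$. Both $\DD$ and $\DD^*$ tend strongly to the identity, and $\mathcal K=\mathcal T-e^{iH_0}$ is compact. Hence $\mathcal K_K\to\mathcal K$ in norm, and
\[
1-(z-e^{iH_0}\DD)^{-1}\mathcal K_K\longrightarrow1-(z-e^{iH_0})^{-1}\mathcal K
\]
in norm, locally uniformly in $|z|>1$. The limit is invertible on small circles around $e^\gamma$ but not at $e^\gamma$. By the maximum principle applied to the inverses, $\mathcal T_K\DD$ has an eigenvalue inside such a circle for all large $K$. Since $q^{1/4-b}\to1$, the result follows.
\end{proof}

\subsection*{Construction of the solutions} Fix such $\Lambda$ and $q$. For large $T$ and $x\in L^2(0,\infty)$, let $u=U+e$ be the solution of \eqref{nls} with $e_T(q)=x$. Define $\Phi_T(x)=e_T(1)$.

\begin{lemma}\label{L:Phi}
For small $x$ and large $T$,
\[
\sup_{1\leq t\leq q}\|e_T(t)\|_{L^2}\lesssim\|x\|_{L^2}+T^{-\delta}.
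\]
The Lipschitz constant of $\Phi_T-S$ on the ball $\|x\|_{L^2}\leq\eta$ tends to $0$ as $(\eta,T)\to(0,\infty)$.
\end{lemma}

\begin{proof}
We work with the rescaled functions on $[1,q]$ and omit the subscript $T$. Then $(i\partial_t-H_0)e=-Ve-R$, where
\[
V=r^{-\alpha}\int_0^1F'(U+\lambda e)\,d\lambda,\qquad R=(1-\chi)\NN(U).
\]
Let $R_0=(1-\chi)\NN(W)$. Since $W$ is bounded, $\|R_0\|_{X'}\lesssim1$ and $|R-R_0|\lesssim r^{-\alpha}(|Z|+|Z|^{1+p})$.

Apply H\"older's inequality and \eqref{Z} on the dyadic shells $r\sim\rho$. For $\rho\leq1$, both $r^{-\alpha}|Z|^p$ in $L^3_tL^1_r$ and $R-R_0$ in $L^{4/3}_tL^1_r$ are $O(T^{-\delta}\rho^{1-\alpha-2\beta})$. For $\rho\geq1$, their norms in $L^3_tL^2_r$ and $L^{4/3}_{t,r}$, respectively, are $O(T^{-\delta}\rho^{3/4-\alpha})$. Outside the region where $Z=U-W$, we have $r^{-\alpha}(|U|^p+|W|^p)\lesssim T^{-\delta}$. Summing,
\begin{equation}\label{errors}
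\|r^{-\alpha}|U-W|^p\|_\PP+\|R-R_0\|_{X'}\lesssim T^{-\delta}.
\end{equation}
Splitting at $r=\rho$ also gives, for any $\rho>0$,
\begin{equation}\label{epot}
\|r^{-\alpha}|e|^p\|_\PP\lesssim\rho^{1-\alpha}\|e\|_X^p+\rho^{-\alpha}\|e\|_{L^\infty_tL^2}^p.
\end{equation}

Suppose that $\|e(t)\|_{L^2}\leq1$ on $I=[t_1,q]$. A continuity argument on short subintervals, using \eqref{holder}, \eqref{str}, \eqref{errors} and \eqref{epot}, gives $\|e\|_{X(I)}+\|V\|_{\PP(I)}\lesssim1$. Let $\psi$ solve \eqref{lin} with this $V$ and $\|\psi(t_1)\|_{L^2}=1$. We claim that
\begin{equation}\label{osc}
\Big|\int_I\langle R_0,\psi\rangle\,dt\Big|\lesssim T^{-\delta}.
\end{equation}
Let $\rho$ be a small positive power of $T$, and let $\omega(r)=\varphi(r/\rho)-\varphi(2\rho r)$. Then $\chi=0$ on the support of $\omega$, and $\|(1-\omega)R_0\|_{X'}\lesssim\rho^{\alpha-1}+\rho^{3/4-\alpha}$. Choose $n\sim T^{1/4}$ in \eqref{anti}, and put $h=\pi n/\sqrt T$ and $a=\omega r^{-\alpha}\bar\psi$. Translating by $h$ gives
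\[
2\iint F(W)a=\iint F(W)\,[a(t,r)-a(t,r+h)]+O(n^{-1}\|a\|_{L^1_{t,r}}).
\]
By Lemma~\ref{L:lin}(ii) this is $O(\rho^CT^{-1/12})$, which proves \eqref{osc}. Now \eqref{dual} yields $\|e(t_1)\|_{L^2}\lesssim\|x\|_{L^2}+T^{-\delta}$. The first claim follows by continuity in $t_1$.

The difference of two such functions $e,e'$ solves \eqref{lin} with the potential $r^{-\alpha}\int_0^1F'(U+e'+\lambda(e-e'))\,d\lambda$. By the first claim, \eqref{errors} and \eqref{epot}, this potential differs from $r^{-\alpha}F'(W)$ by $o(1)$ in $\PP$. By Lemmas~\ref{L:lin} and~\ref{L:avg}, its propagator differs from $S$ by $o(1)$ in norm. This is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For a solution $u=U+e$, put $x_n=e_{q^n}(1)$. Then $e_{q^n}(q)=q^{1/4-b}\DD x_{n+1}$, so
\begin{equation}\label{rec}
x_n=\Phi_{q^n}(q^{\frac14-b}\DD x_{n+1})=:\MM x_{n+1}+h_n(x_{n+1}).
\end{equation}
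Conversely, any sequence that satisfies \eqref{rec} for $n\geq n_0$ comes from a single solution. By Lemma~\ref{L:Phi}, $\|h_n(0)\|\lesssim q^{-\delta n}$. The Lipschitz constant of $h_n$ on the $\eta$-ball is as small as we wish if $\eta$ is small and $n_0$ is large.

By Proposition~\ref{P:inst}, we can choose $\lambda\in(1,q^\delta)$ such that $\MM$ has no spectrum on $|z|=\lambda$ and some spectrum in $|z|>\lambda$. Let $\Pi\neq0$ be the real, finite-rank spectral projection for $|z|>\lambda$. There are $\lambda_-<\lambda<\lambda_+$ with
\[
\|\MM^{-j}\Pi\|\lesssim\lambda_+^{-j},\qquad\|\MM^j(1-\Pi)\|\lesssim\lambda_-^j\qquad(j\geq0).
\]
For $\xi$ in the range of $\Pi$, consider
\[
x_n=\MM^{n_0-n}\xi-\sum_{j=n_0}^{n-1}\MM^{j-n}\Pi h_j(x_{j+1})+\sum_{j\geq n}\MM^{j-n}(1-\Pi)h_j(x_{j+1}).
\]
Choose $\eta$ small, then $n_0$ large and $\|\xi\|\ll\eta$. The right side is then a contraction on the set $\sup_{n\geq n_0}\lambda^{n-n_0}\|x_n\|\leq\eta$. Its fixed point solves \eqref{rec} and satisfies $\Pi x_{n_0}=\xi$. Different $\xi$ therefore give different solutions.

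By Lemma~\ref{L:Phi}, each of these solutions obeys $\|u(t)-U(t)\|_{L^2}\lesssim t^{1/4-b}$. By Proposition~\ref{P:U}, each scatters to $u_+$ at the rate $t^{-\theta}$. The argument applies to all $\Lambda\geq\Lambda_0$, and the equation is invariant under constant phase rotations. So we may take $u_*$ to be the final state with $\Lambda=\Lambda_0$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}

In this section functions live on $\R^d$, and $0<p<1$.

\subsection*{Generating a spherical wave} Let $A_n\geq0$ be functions of $(t,X)\in\R\times\R^d$. Assume that they are uniformly bounded in $L^1$, and uniformly bounded below on a fixed neighborhood of the point $(1,e_1)$, where $e_1=(1,0,\dots,0)$. For bounded $G$, put
\[
\mathcal L(G)=\iint G(t,nX)\,e^{in^2(|X|+t)}A_n(t,X)\,dt\,dX.
\]

\begin{lemma}\label{L:syn}
For each $\eps>0$ there is $M$ such that, for all large $n$, some function
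\[
z_n(t,x)=\sum_{j=1}^Mc_je^{i(k_j\cdot x-|k_j|^2t)},\qquad\sum_j|c_j|\leq1,\quad|k_j|\leq n^{1+\eps},
\]
satisfies $|\mathcal L(F(z_n))|\geq n^{-\eps}$.
\end{lemma}

\begin{proof}
It suffices to obtain the bound $n^{-C\eps}$ for small $\eps$. Call a sum of boundedly many plane waves as above a \emph{free polynomial}, and call $\sum|c_j|$ its \emph{size}. The bound on the number of terms, and all implicit constants, may depend on $\eps$. Translate so that $(t,x)=(1,ne_1)$ is the origin. The phase in $\mathcal L$ is then $\Phi(x)+n^2t$ plus a constant, where $\Phi(x)=n|ne_1+x|$.

\emph{Step 1: reducing the phase modulo $2\pi$.} Choose integers $D>3/\eps$ and $J>(2D+2)/\eps$, and set $B=\lceil n^{1/J}\rceil$ and $\eta=B^{-\eps}$. Let $y_{i,j}$ be the signed distance from $x_i/B^j$ to the nearest integer. Let $\sigma_j$ be the same quantity for $2\pi t/B^{2j}$. Define
\[
E=\big\{|x_i|\leq n^{1-\eps},\ |t|\leq n^{-\eps},\ |y_{i,j}|\leq\eta,\ |\sigma_j|\leq\eta^2\ \text{ for all }i\text{ and }-J-1\leq j\leq J\big\}.
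\]
We claim that there is a free polynomial $Z$ of size at most $n^\eps$ such that, on $E$,
\begin{equation}\label{mod}
\Phi(x)=\Phi(0)+nx_1-Z(t,x)+o(1)\pmod{2\pi}.
\end{equation}

Since $|\partial^\gamma\Phi|\lesssim n^{2-|\gamma|}$, we may replace $\Phi$ on $E$ by its Taylor polynomial of degree $D$. The numbers $m_{i,j}=By_{i,j+1}-y_{i,j}$ are integers of size at most $B$, and telescoping gives
\[
x_i=\sum_{j=-J-1}^{J-1}B^jm_{i,j}+O(B^{-J-1}).
\]
The Taylor polynomial has gradient $O(n)$, so the last error changes it by $o(1)$. Its nonlinear part thus becomes a sum of boundedly many terms $c\,m_{i_1,j_1}\cdots m_{i_l,j_l}$, where $2\leq l\leq D$, $j_1\leq\dots\leq j_l$, and
\[
|c|\lesssim n^{2-l}B^{j_1+\dots+j_l}\lesssim B^{j_1+j_2}.
\]
Terms with $j_1+j_2<-D$ are $o(1)$. In the others, reduce $c$ modulo $2\pi$ and expand each $m_{i,j}$ in terms of the $y$'s. We obtain a combination of monomials $y_{i_1,j_1}\cdots y_{i_l,j_l}$ with coefficients $O(B^D)$, in which the two smallest indices still satisfy $j_1+j_2\geq-D$.

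Choose $Q>D/\eps$ and a real $1$-periodic trigonometric polynomial with $\mathsf s(y)=y+O(|y|^Q)$. Replace each $y_{i,j}$ by $\mathsf s(x_i/B^j)$, and let $-Z$ be the free evolution of the resulting function. In a given monomial every frequency has the form $k'+k''$, where $k'=O(B^{-j_1})$ comes from the first factor and $k''=O(B^{-j_2})$. Hence $|k'+k''|^2-|k'|^2=O(B^D)$. For $|t|\leq n^{-\eps}$ we may therefore evolve the first factor only, with a total error $O(n^{-\eps}B^{2D})=o(1)$.

That factor becomes $\sum_\ell\widehat{\mathsf s}(\ell)e^{2\pi i(\ell y-\ell^2\sigma)}$, where $y=y_{i_1,j_1}$ and $\sigma=\sigma_{j_1}$. This expression solves a Schr\"odinger equation in $(\sigma,y)$, so its Taylor expansion is $y+O((|y|+|\sigma|^{1/2})^Q)$. On $E$ it equals $y+O(\eta^Q)$, and $B^D\eta^Q=o(1)$. This proves \eqref{mod}.

\emph{Step 2: removing the cutoff.} Let $\beta$ be a product of smooth bumps with values in $[0,1]$, one for each condition defining $E$. Take $\beta$ supported in $E$, and equal to $1$ where all the conditions hold with half the stated bounds. By the pigeonhole principle, the set $\{\beta=1\}$ has measure at least $cn^{-(d+1)\eps}\eta^{(d+2)(2J+2)}\geq n^{-C\eps}$ in the variables $(t,X)$. By \eqref{mod},
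\[
|\mathcal L(\beta e^{-inx_1-in^2t}e^{i\Re Z})|\gtrsim n^{-C\eps}.
\]
Fourier expansion writes $\beta e^{-inx_1-in^2t}$ as a superposition of the functions $e^{i(\xi\cdot x+\omega t)}$ with total weight $O(1)$. Those with $|\xi|>n^{1+\eps}/2$ or $|\omega|>n^{2+2\eps}/2$ have total weight $O(n^{-\infty})$. So the same lower bound holds with a single such exponential, of frequency below these thresholds, in place of $\beta e^{-inx_1-in^2t}$.

This exponential is $e^{i(\xi\cdot x-|\xi|^2t)}e^{i(\omega+|\xi|^2)t}$. It is therefore a product of three factors $Y$, each a free plane wave or the conjugate of one. For each factor,
\[
Y=\frac1{2\pi iJ_1(1)}\int_0^{2\pi}e^{i\Re(e^{i\phi}Y)}e^{-i\phi}\,d\phi,\qquad\Re(e^{i\phi}Y)=\Re(e^{-i\phi}\bar Y).
\]
Hence $|\mathcal L(e^{i\Re Z'})|\gtrsim n^{-C\eps}$ for some free polynomial $Z'$ of size at most $2n^\eps$.

\emph{Step 3: passing to $F$.} On $\C=\R^2$ we have $F(\zeta)=\frac2{p+2}\partial_{\bar\zeta}|\zeta|^{p+2}$. Since $p\notin2\Z$, the Fourier transform of $F$ is smooth and nonzero away from the origin. Integration by parts then shows that, for some $C_p\neq0$ and uniformly in $|\zeta|\leq A/2$,
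\[
\int_\C F(\zeta+c)e^{-i\Re c}\varphi(c/A)\,dc=C_pe^{i\Re\zeta}+O(A^{-\infty}).
\]
Take $A=4n^\eps$ and $\zeta=Z'$. It follows that $|\mathcal L(F(Z'+c))|\gtrsim A^{-2}n^{-C\eps}$ for some $|c|\leq2A$. Since $F$ is homogeneous, $z_n=(Z'+c)/3A$ has the required properties.
\end{proof}

\subsection*{Concentration} The condition $p<p_2(d)$ is equivalent to $\theta(1+p)<\frac{(d-1)p}4$, and it implies $p<1$ when $d\geq3$. We can therefore fix $\lambda<\frac12$ with
\begin{equation}\label{lambda}
\frac{2\theta(1+p)}{(d-1)p}<\lambda<\frac{2\theta(1+p)}{dp-1}.
\end{equation}
Fix a sufficiently small $\eps>0$. For small $\tau$, set
\[
\rho=\tau^\lambda,\qquad L=\tau^{2\eps},\qquad N=L/\tau,\qquad n=N\sqrt\tau.
\]
Let $0\leq\eta\in C_c^\infty(1,2)$ with $\eta(\frac32)=1$. For $s\geq0$, define the incoming wave
\[
H(s,y)=\eta\Big(\frac s\tau+\frac{|y|}{2L}\Big)\big(1-\varphi(y/\rho)\big)|y|^{-\frac{d-1}2}e^{-iN|y|-iN^2s}.
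\]
It is supported in $s\leq2\tau$, $\rho\leq|y|\leq4L$. Let $z_n$ be given by Lemma~\ref{L:syn} with the weights $A_n(t,X)=1_{t>0}t^{\theta-1}L^{(d-1)/2}|H(\tau t,LX)|$.

\begin{proposition}\label{P:conc}
Let $v$ solve \eqref{pc} with $\|\widehat{\mathbf f}\|_{L^1\cap L^2}\leq C_0$. Put $z=e^{is\Delta}\mathbf f$ and $w=v-z$. Suppose that, for some $a\in[\tau^\eps,1]$,
\begin{equation}\label{hyp}
z(s,y)=a\big[z_n(s/\tau,y/\sqrt\tau)+O(\tau^\eps)\big]\qquad(0\leq s\leq2\tau,\ |y|\leq4L).
\end{equation}
If $\tau$ is small, the average of $|w|$ over $[\frac\tau2,2\tau]\times\{|y|\leq2\rho\}$ is at least $\tau^{-\theta/p-\delta}$.
\end{proposition}

\begin{proof}
The function $z$ is bounded in $L^2\cap L^\infty$, and $w$ is bounded in $L^2$. Moreover,
\[
|\Im(F(v)\bar w)|=|v|^p|\Im(z\bar w)|\leq|z|^{1+p}|w|+|z||w|^{1+p}.
\]
H\"older's inequality gives $\frac d{ds}\|w\|_{L^2}^2\lesssim s^{\theta-1}\|w\|_{L^2}$. Since $w(0)=0$, we get $\|w(s)\|_{L^2}\lesssim s^\theta$, for every solution $v$.

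Testing the equation against $H$ gives
\begin{equation}\label{test}
\mu\iint s^{\theta-1}F(v)\bar H\,dy\,ds=\iint w\,\overline{(i\partial_s+\Delta)H}\,dy\,ds.
\end{equation}
We have $n^{-\eps}\geq\tau^{\eps/2}$. So Lemma~\ref{L:syn} and \eqref{hyp} give
\[
\Big|\iint s^{\theta-1}F(z)\bar H\Big|\gtrsim a^{1+p}\tau^\theta L^{\frac{d+1}2}n^{-\eps}\geq\tau^{\theta+C\eps}.
\]
Next, $|F(v)-F(z)|\lesssim|w|+|w|^{1+p}$, $\|H\|_{L^2}\lesssim1$, and $\|H\|_{L^{2/(1-p)}}\lesssim\rho^{(1-dp)/2}$. Replacing $F(z)$ by $F(v)$ therefore costs
\[
O\big(\tau^{2\theta}+\tau^{\theta+\theta(1+p)}\rho^{(1-dp)/2}\big).
\]
This is negligible by the upper bound in \eqref{lambda}.

Apart from its cutoff at scale $\rho$, the amplitude of $H$ solves the transport equation. Hence
\[
|(i\partial_s+\Delta)H|\lesssim|y|^{-\frac{d+3}2}1_{|y|\geq\rho,\ s\leq2\tau}+N\rho^{-\frac{d+1}2}1_{|y|\leq2\rho,\ \tau/2\leq s\leq2\tau}.
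\]
The first term contributes $O(\tau^{1+\theta}\rho^{-3/2})=O(\tau^{\theta+1/4})$ to \eqref{test}, which is negligible. So the second term contributes at least $\tau^{\theta+C\eps}$. Since $N\tau\leq1$, the average of $|w|$ is at least $\tau^{\theta+C\eps}\rho^{-(d-1)/2}$. The lower bound in \eqref{lambda} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose $\mathbf g$ with $\mathbf g(0)=1$ and $\widehat{\mathbf g}\in C_c^\infty(|k|<1)$. We define $u_+$ through \eqref{pc}, with $\mathbf f=\sum_{\nu\geq1}\mathbf f_\nu$ and
\[
\mathbf f_\nu(y)=a_\nu e^{i\xi_\nu\cdot y}\,\mathbf g(y-y_\nu)\,z_{n_\nu}\big(0,(y-y_\nu)/\sqrt{\tau_\nu}\big).
\]
The function $\widehat{\mathbf f_\nu}$ is supported in at most $M$ unit balls, and $\|\widehat{\mathbf f_\nu}\|_{L^1\cap L^2}\lesssim a_\nu$. Randomization multiplies $\widehat{\mathbf f}(k)$ by $\sum_\ell g_\ell\psi_\ell(2k)$, which is bounded by $1$. Its effect on $\mathbf f_\nu$ depends only on the $g_\ell$ with $\ell$ in a set $\Gamma_\nu$ of cardinality $O(M)$.

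We choose the parameters inductively, with $\tau_0=1$:
\begin{itemize}
\item $a_\nu=2^{-\nu}\tau_{\nu-1}$;
\item $\tau_\nu<\tau_{\nu-1}/2$ is small, with $\tau_\nu^\eps\leq a_\nu$;
\item $\xi_\nu$ is so large that $\Gamma_\nu$ is disjoint from the earlier sets;
\item $y_\nu$ is so large that, for every choice of signs, the free evolution of the randomized $\sum_{\nu'<\nu}\mathbf f_{\nu'}$ is at most $\tau_\nu$ in modulus on $\{0\leq s\leq1,\ |y-y_\nu-2s\xi_\nu|\leq1\}$.
\end{itemize}
The last choice is possible because only finitely many Schwartz functions are involved. We have $u_+\in L^1\cap L^2$.

Let $E_\nu$ be the event that $g_\ell=1$ for all $\ell\in\Gamma_\nu$. These events are independent, and their probabilities are bounded below. By the Borel--Cantelli lemma, almost surely infinitely many of them occur.

On $E_\nu$, apply the Galilean symmetry of \eqref{pc} that removes $y_\nu$ and $\xi_\nu$. In the region of \eqref{hyp}, the terms with $\nu'\neq\nu$ contribute $O(\tau_\nu)$ to the free evolution. For the $\nu$th term we use
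\[
e^{is\Delta}(e^{ik\cdot y}\mathbf g)=e^{i(k\cdot y-|k|^2s)}\big(1+O(|y|+|k|s+s)\big),
\]
where $|k|s\lesssim n^\eps L\leq\tau^\eps$. Thus \eqref{hyp} holds with $\tau=\tau_\nu$, and Proposition~\ref{P:conc} applies to every solution that scatters to $u_+^\omega$.

Since $\rho\geq\sqrt\tau$, the pigeonhole principle gives $T\sim1/\tau_\nu$ and $y_0$ such that $|w|$ has average at least $cT^{\theta/p+\delta}$ over
\[
\big\{\tfrac1{2T}\leq s\leq\tfrac1T,\ |y-y_0-2s\xi_\nu|\leq\tfrac12T^{-1/2}\big\}.
\]
In the original variables this set lies in $\{T\leq t\leq2T,\ |x-2\xi_\nu-ty_0|\leq\sqrt T\}$ and has comparable volume. Because $\frac\theta p-\frac d2=-\frac1p$, we obtain $m_T(u-e^{it\Delta}u_+^\omega)\gtrsim T^\delta$. Finally, $u_+^\omega\in L^1$ gives $m_T(e^{it\Delta}u_+^\omega)\lesssim T^{1/p-d/2}\to0$, so the same lower bound holds for $m_T(u)$.
\end{proof}

\section{Remarks}\label{S5}

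Theorem~\ref{T1} is proved only for the focusing sign and for two pairs $(d,p)$. Condition \eqref{p} makes the potential $r^{-\alpha}|W|^p$ exactly scale-invariant, and its root exceeds $\frac2d$ precisely when $d\geq9$. The restriction $d\leq10$ comes from our use of $\alpha<1$. For smaller $p$ the potential is stronger than critical. We expect non-uniqueness to persist there, but the reduction to a single operator $\MM$ is no longer available.

Theorem~\ref{T2} rules out critical bounds, but it does not assert non-uniqueness. We do not settle whether such bounds hold almost surely for $p_2(d)\leq p\leq p_1(d)$, or for $d\leq2$ and $p\leq p_1(d)$. Nor do we know whether uniqueness can fail for smooth final states of the defocusing equation.

\begin{thebibliography}{99}
\bibitem{ABC} D. Albritton, E. Bru\'e, M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. 196 (2022).
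\bibitem{Barab} J. E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation}, J. Math. Phys. 25 (1984).
\bibitem{CDW} T. Cazenave, F. Dickstein, F. B. Weissler, \emph{Non-regularity in H\"older and Sobolev spaces of solutions to the semilinear heat and Schr\"odinger equations}, Nagoya Math. J. 226 (2017).
\bibitem{CN} T. Cazenave, I. Naumkin, \emph{Local existence, global existence, and scattering for the nonlinear Schr\"odinger equation}, Commun. Contemp. Math. 19 (2017).
\bibitem{CW} T. Cazenave, F. B. Weissler, \emph{Rapidly decaying solutions of the nonlinear Schr\"odinger equation}, Comm. Math. Phys. 147 (1992).
\bibitem{CK} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).
\bibitem{GHLL} I. Glogi\'c, M. Hofmanov\'a, T. Lange, E. Luongo, \emph{Non-uniqueness of mild solutions to supercritical heat equations}, arXiv:2501.17032.
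\bibitem{GT} B. Green, T. Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinb. Math. Soc. 51 (2008).
\bibitem{GSWY} Y. Guo, J. Shen, Y. Wu, C. Yang, \emph{Global theory for NLS in the weighted spaces II: final data problem}, arXiv:2609.37785.
\bibitem{JS} H. Jia, V. \v Sver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015).
\bibitem{Kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987).
\bibitem{KVZ} R. Killip, M. Visan, X. Zhang, \emph{The mass-critical nonlinear Schr\"odinger equation with radial data in dimensions three and higher}, Anal. PDE 1 (2008); arXiv:0708.0849.
\bibitem{Lee} G. E. Lee, \emph{Breakdown of regularity of scattering for mass-subcritical NLS}, arXiv:1909.06032.
\bibitem{Murphy} J. Murphy, \emph{Random data final-state problem for the mass-subcritical NLS in $L^2$}, arXiv:1703.09849.
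\bibitem{Nakanishi} K. Nakanishi, \emph{Asymptotically-free solutions for the short-range nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 32 (2001).
\bibitem{NY} K. Nakanishi, T. Yamamoto, \emph{Randomized final-data problem for systems of nonlinear Schr\"odinger equations and the Gross--Pitaevskii equation}, arXiv:1805.05589.
\bibitem{Tsutsumi} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987).
\end{thebibliography}
\end{document}
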